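\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\tM}{\widetilde M}

\begin{document}

\title{L\"uck's amenability conjecture for measured groupoids and subfactors}
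\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tracial von Neumann algebra $M$ is {\it dimension flat} over a subring $R$ if all the modules $\Tor_p^R(-,M)$ with $p\geq1$ have von Neumann dimension zero. We prove that a probability measure preserving groupoid is amenable if and only if its von Neumann algebra is dimension flat over its groupoid ring. The same argument shows that a tracial von Neumann algebra with a Cartan subalgebra is injective precisely when it is dimension flat over the span of the normalizer. We also prove that, for an irreducible quasi-regular inclusion of ${\rm II}_1$ factors, dimension flatness over the quasi-normalizer is equivalent to the F\o lner condition. This gives a ring-theoretic characterization of amenability for the standard invariant of a subfactor.

\medskip
\noindent{\bf Mathematics Subject Classification (2020)}: Primary: 46L10, 37A20, 46L37; Secondary: 43A07, 16E30.

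\medskip
\noindent{\bf Keywords}: dimension flatness, amenable groupoid, Cartan subalgebra, quasi-regular inclusion, strong rank condition.
\end{abstract}

Let $M$ be a von Neumann algebra with separable predual and a faithful normal tracial state $\tau$, and let $R$ be a unital subring. We call $M$ {\it dimension flat} over $R$ if
$$\dim_M\Tor_p^R(X,M)=0$$
for every right $R$-module $X$ and every $p\geq1$. Here $\dim_M$ is the dimension function of W. L\"uck \cite{lueck}. We will also need the {\it strong rank condition} (SRC), which asks that a right $R$-module embedding $R^n\to R^m$ exist only when $n\leq m$.

L\"uck proved that the von Neumann algebra of an amenable group is dimension flat over the complex group ring, and he conjectured the converse \cite[Theorem 6.37 and Conjecture 6.48]{lueck}. P. Kropholler and K. Lorensen \cite{KL} confirmed the conjecture, using L. Bartholdi's \cite{bartholdi} discovery that the group algebra of a nonamenable group fails SRC.

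The conjecture makes sense in the other settings where $L^2$-Betti numbers are defined. D. Kyed and H. D. Petersen \cite{KP} took it up for measured groupoids, where amenability again implies dimension flatness (see also \cite{AK}). In the opposite direction, they showed that every nonamenable group has {\it some} free action whose groupoid fails to be dimension flat. Their argument induces the failure from a subrelation generated by a free action of a free group, which is supplied by the theorem of D. Gaboriau and R. Lyons \cite{GL}. The result for groups allows any nonamenable group to take the place of the free group. However, an equivalence relation need not arise from a free action \cite{furman}, and no general theorem provides such a subrelation. To our knowledge, the converse has therefore remained open, even for ergodic equivalence relations.

We establish it for all probability measure preserving groupoids, allowing twists and noncommutative coefficients as well. Let $B$ be a von Neumann subalgebra of $M$ with center $Z$ and trace-preserving conditional expectation $E:M\to B$. Let $\Gamma$ be a group of unitaries of $M$ that normalize $B$ and, together with $B$, generate $M$. We say that $(M,B,\Gamma)$ is a {\it graded triple} if the following two conditions hold.
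\begin{enumerate}[(G1)]
\item For each $u\in\Gamma$, there is a projection $z_u\in Z$ with $E(u)=uz_u$.
\item If $u_i\in\Gamma$, and $p_i\in Z$ are projections with $\sum p_i=\sum u_ip_iu_i^*=1$, then $\sum u_ip_i\in\Gamma$.
\end{enumerate}
Recall from \cite{OP} that $M$ is {\it amenable relative to} $B$ if $\tau$ extends to an $M$-central state on the basic construction of $B\subseteq M$. Our first result is

\begin{thmA}
Let $(M,B,\Gamma)$ be a graded triple, and let $R$ be the linear span of $B\Gamma$. The following statements are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $M$ is amenable relative to $B$.
\item $M$ is dimension flat over $R$.
\item The ring $zR$ satisfies {\rm SRC} for every nonzero $\Gamma$-invariant projection $z\in Z$.
\end{enumerate}
\end{thmA}

The principal cases are recorded in

\begin{corA}
\leavevmode
\begin{enumerate}[{\rm(i)}]
\item A discrete probability measure preserving groupoid $\cG$ is amenable if and only if its von Neumann algebra $L\cG$ is dimension flat over its groupoid ring $\C\cG$.
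\item If $B$ is a Cartan subalgebra of $M$, then $M$ is injective if and only if it is dimension flat over the linear span of the normalizer of $B$.
\end{enumerate}
\end{corA}

Our second setting is the one in which S. Popa, D. Shlyakhtenko and S. Vaes \cite{PSV} developed $L^2$-Betti numbers for subfactors. Here $B$ may have no nontrivial normalizing unitaries at all. The {\it quasi-normalizer} of $B$ is the $*$-algebra of all $x\in M$ such that $Bx\subseteq\sum x_iB$ and $xB\subseteq\sum By_j$ for finitely many $x_i,y_j\in M$. The inclusion is {\it quasi-regular} if this algebra is weakly dense, and {\it irreducible} if $B'\cap M=\C$.

Suppose that $B$ is a ${\rm II}_1$ factor. By a {\it finite bimodule} we mean a closed $B$-subbimodule of $L^2(M)$ whose left and right dimensions are finite; we write $\dim$ for the right dimension. For finite bimodules $\cH$ and $\cK$, put $\cH^\circ:=\cH\cap M$, and let $\cH\cK$ be the closed span of $\cH^\circ\cK$. The inclusion satisfies the {\it F\o lner condition} if, for every finite bimodule $\cH$ and every $\epsilon>0$, there is a finite bimodule $\cK$ with
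$$\dim\cH\cK<(1+\epsilon)\dim\cK .$$
A condition of this form is used in \cite{PSV} to prove that $L^2$-Betti numbers vanish. We show that it can be read off from the quasi-normalizer as an abstract ring.

\begin{thmB}
Let $B\subseteq M$ be an irreducible quasi-regular inclusion of ${\rm II}_1$ factors with quasi-normalizer $R$. The following statements are equivalent.
\begin{enumerate}[{\rm(i)}]
\item The inclusion satisfies the F\o lner condition.
\item $M$ is dimension flat over $R$.
\item $R$ satisfies {\rm SRC}.
\item There is no right $R$-module embedding $R^2\to R$.
\end{enumerate}
\end{thmB}

Applying this to the two standard families of examples, we obtain

\begin{corB}
\leavevmode
\begin{enumerate}[{\rm(i)}]
\item Let $N\subseteq P$ be an extremal inclusion of ${\rm II}_1$ factors of finite index. Its standard invariant is amenable if and only if its symmetric enveloping algebra is dimension flat over the quasi-normalizer of $P\,\overline\otimes\,P^{\rm op}$.
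\item Let $\Lambda$ be a commensurated subgroup of a countable group $G$ that acts outerly on a ${\rm II}_1$ factor $P$. Then $G/\Lambda$ carries a $G$-invariant mean if and only if $P\rtimes G$ is dimension flat over the quasi-normalizer of $P\rtimes\Lambda$.
\end{enumerate}
\end{corB}

In both theorems, (i)$\implies$(ii) is an adaptation of the known F\o lner argument, which we give in \S2. The new content is the return to (i). Like Bartholdi, we convert expansion into an injective matrix with more columns than rows. For Theorem A, the matrix is an explicit Hankel matrix (\S3). For Theorem B, where the supports of vectors need not commute, we find it by a Baire category argument and a recursion for generic ranks (\S4).

Two matters are not settled here. One is the analogous converse to Kyed's theorem \cite{kyed} on compact quantum groups of Kac type, where neither the commuting supports of \S3 nor the ${\rm II}_1$ coefficients of \S4 are available. The other concerns the difference between the first statements of our two theorems.

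\begin{question}
Let $B\subseteq M$ be as in Theorem B. If $M$ is amenable relative to $B$, must the F\o lner condition hold?
\end{question}

\section{Preliminary facts about inclusions}

Throughout the paper, $R$ is a weakly dense $*$-subalgebra of $M$ containing $B$. We write $e$ for the projection of $L^2(M)$ onto $L^2(B)$. The basic construction $\tM:=\langle M,e\rangle$ is the commutant of the right action of $B$ on $L^2(M)$. It has a faithful normal semifinite trace determined by $\Tr(xey)=\tau(xy)$ for $x,y\in M$, which we extend to matrices without normalizing.

The dimension of a closed right $B$-submodule of $L^2(M)^n$ is the trace of its projection. For a bounded module map, the dimension of the domain is the sum of the dimensions of the kernel and of the closure of the image. Finally, if $p$ is a square matrix over $M$, then $\hat p\in M$ denotes the sum of its diagonal entries.

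We begin with the standard reduction of dimension flatness to a statement about matrices.

\begin{lemma}\label{criterion}
Let $A$ be an $m\times n$ matrix over $R$, and let $K$ be its kernel in $R^n$. Let $p_A\in M_n(M)$ be the projection onto the closure of $KM$ in $L^2(M)^n$, and let $r_A\in M_m(M)$ be the range projection of $A$. Then
\begin{equation}\label{tor}
\dim_M\Tor_1^R(\operatorname{coker}A,M)=n-\tau(\hat r_A)-\tau(\hat p_A).
\end{equation}
Moreover, $M$ is dimension flat over $R$ if and only if this number is zero for every $A$.
\end{lemma}

\begin{proof}
The module in question is $\ker(A:M^n\to M^m)/KM$. The numerator has dimension $n-\tau(\hat r_A)$. By \cite[Theorem 6.7]{lueck}, the denominator has the same dimension as its closure $p_AM^n$. This gives (\ref{tor}).

Every module is a directed colimit of finitely presented ones, $\Tor$ commutes with directed colimits, and a directed colimit of modules of dimension zero has dimension zero. Hence the vanishing of (\ref{tor}) for all $A$ yields the case $p=1$ of dimension flatness. The other cases follow by dimension shifting.
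\end{proof}

Next we consider a graded triple $(M,B,\Gamma)$. For $u\in\Gamma$, let $f_u:=ueu^*$, the projection onto the closure of $uB=Bu$. These projections have trace $1$ and supremum $1$. Let $\cD\subseteq\tM$ be the von Neumann algebra generated by $Z$ and the $f_u$. Let $\cD_0$ be the linear span of the elements $zf_u$, where $u\in\Gamma$ and $z$ is a projection in $Z$. Both are invariant under conjugation by $\Gamma$.

\begin{lemma}\label{diagonal}
For a graded triple, the following statements hold.
\begin{enumerate}[{\rm(i)}]
\item $\cD$ is abelian and commutes with $B$.
\item $\cD_0$ is a $*$-algebra, dense in $L^1(\cD,\Tr)$. Each of its elements is a linear combination of mutually orthogonal projections of the form $zf_u$.
\item $\Tr(xf)=\Tr(E_Z(x)f)$ for $x\in M$ and $f\in\cD_0$, where $E_Z$ is the trace-preserving conditional expectation onto $Z$.
\end{enumerate}
\end{lemma}

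\begin{proof}
Since $u$ normalizes $B$ and $e$ commutes with $B$, each $f_u$ commutes with $B$. The element $uz_u=E(u)$ commutes with $z_u$, so $uz_uu^*\leq z_u$. Comparing traces gives equality. Therefore
$$ef_u=E(u)eu^*=euz_uu^*=ez_u .$$
Conjugating this identity, we find that $f_uf_v=(uz_{u^*v}u^*)f_u$ for all $u,v\in\Gamma$. The right side is self-adjoint, which proves (i).

The same formula shows that $f_u\cD=f_uZ$. It also shows that the product of $zf_u$ with either $z'f_v$ or $1-z'f_v$ has the form $z''f_u$. Since $\bigvee f_u=1$, statement (ii) follows. For (iii), note that $\Tr(xzf_u)=\tau(xz)=\tau(E_Z(x)z)$.
\end{proof}

\begin{lemma}\label{means}
The following statements are equivalent for a graded triple.
\begin{enumerate}[{\rm(i)}]
\item $M$ is amenable relative to $B$.
\item There is a $\Gamma$-invariant state on $\cD$ that agrees with $\tau$ on $Z$.
\item There is a net of positive elements $h_i\in\cD_0$ of trace $1$ such that $\|uh_iu^*-h_i\|_1\to0$ for all $u\in\Gamma$ and $\Tr(xh_i)\to\tau(x)$ for all $x\in M$.
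\end{enumerate}
\end{lemma}

\begin{proof}
Restriction to $\cD$ gives (i)$\implies$(ii).

Suppose that $\psi$ is a state as in (ii). By Lemma \ref{diagonal}(ii), it is a weak$^*$ limit of states $\Tr(\,\cdot\,h_i)$ with $h_i\in\cD_0$ positive. For each $u$, the elements $uh_iu^*-h_i$ then tend weakly to zero in $L^1(\cD,\Tr)$. By Day's convexity argument, we can pass to convex combinations so that they tend to zero in norm, while the states still converge to $\psi$. Lemma \ref{diagonal}(iii) now gives $\Tr(xh_i)\to\psi(E_Z(x))=\tau(x)$.

Finally, assume (iii), and let $\phi$ be a cluster point of the states $\Tr(\,\cdot\,h_i)$ on $\tM$. Then $\phi$ extends $\tau$. It is central for $\Gamma$ and for $B$, and hence for $R$. For $x\in M$ and $T\in\tM$, the Cauchy--Schwarz inequality bounds both $|\phi(xT)|$ and $|\phi(Tx)|$ by $\|x\|_2\|T\|$. As $R$ is $\|\cdot\|_2$-dense in $M$, the state $\phi$ is $M$-central.
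\end{proof}

The last lemma of this section collects known facts about quasi-regular inclusions (see \cite{PSV}). We include their short proofs.

\begin{lemma}\label{finite}
Under the hypotheses of Theorem B, the following statements hold.
\begin{enumerate}[{\rm(i)}]
\item If $\cK$ is a finite bimodule, then $\cK^\circ\subseteq R$. Its projection has the form $f=\sum_{i=1}^dv_iev_i^*$, where $\cK^\circ=\sum v_iB$. Moreover, $\Tr(xf)=\tau(x)\dim\cK$ for all $x\in M$.
\item If $\cH$ and $\cK$ are finite bimodules, then so is $\cH\cK$.
\item There are finite bimodules $\cK_1\subseteq\cK_2\subseteq\cdots$ with $R=\bigcup_j\cK_j^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a right module, $\cK$ is isomorphic to $qL^2(B)^d$ for some projection $q\in M_d(B)$. The columns of $q$ correspond to a row $v=(v_1,\dots,v_d)$ of vectors in $\cK$. This row satisfies $v=vq$ and $bv=v\theta(b)$ for a unital $*$-homomorphism $\theta:B\to qM_d(B)q$. Thus $vv^*=\sum v_iv_i^*\in L^1(M)$ commutes with the unitaries of $B$, and so it is a scalar. Taking traces shows that the scalar is $\dim\cK$.

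It follows that $v_i\in M$, that $f=\sum v_iev_i^*$, and that $\Tr(xf)=\tau(x)\dim\cK$. Every $x\in\cK^\circ$ equals $\sum v_iE(v_i^*x)$, so $\cK^\circ=\sum v_iB$. By symmetry, $\cK^\circ$ is also finitely generated as a left $B$-module, whence $\cK^\circ\subseteq R$. This proves (i). For (ii), observe that products of generators of $\cH^\circ$ and $\cK^\circ$ generate the span of $\cH^\circ\cK^\circ$, on either side.

Suppose now that $L^2(M)$ contains $k$ mutually orthogonal copies of a nonzero finite bimodule $\cK$, with corresponding rows $v^{(1)},\dots,v^{(k)}$. As above, each $v^{(a)}v^{(b)*}$ is a scalar, and its trace is $\delta_{ab}\dim\cK$. The rows therefore form a multiple of a $k\times d$ coisometry over $M$. Since $M$ is finite, $k\leq d$.

Hence each irreducible finite bimodule occurs in $L^2(M)$ with finite multiplicity. By separability, only countably many isomorphism classes occur. Enumerate them, and let $\cK_j$ be the sum of the first $j$ isotypic components. A finite bimodule is a finite direct sum of irreducible ones, so it lies in some $\cK_j$. Since the closed span of $BxB$ is a finite bimodule for every $x\in R$, we obtain (iii).
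\end{proof}

\section{Proofs of Theorems A and B ((i)$\implies$(ii)$\implies$(iii))}

The first implication rests on a dimension count of the kind used in \cite[Theorem 6.37]{lueck} and \cite{AK}. We state it so that it covers both theorems.

\begin{lemma}\label{count}
Let $A$ be an $m\times n$ matrix over $R$, and let $f=\sum_{i=1}^dv_iev_i^*$ be a projection with $v_i\in R$. Let $f'\in\tM$ be a projection of finite trace such that $A$ maps $(fL^2(M))^n$ into $(f'L^2(M))^m$. Then
$$\Tr(\hat p_Af)+\Tr(\hat r_Af')\geq n\Tr f .$$
\end{lemma}

\begin{proof}
Restrict $A$ to $(fL^2(M))^n$. Let $k$ and $l$ be the projections onto the kernel and the closure of the image of this restriction, so that $\Tr k+\Tr l=n\Tr f$. Since $l$ lies below both $r_A$ and $f'\otimes1_m$, we have $\Tr l\leq\Tr(\hat r_Af')$. In the same way, $\Tr k\leq\Tr(\hat p_Af)$ will follow once we know that $k\leq p_A$.

The map $(b_i)\mapsto\sum v_ib_i$ is a partial isometry from $L^2(B)^d$ onto $fL^2(M)$. Let $V$ be the direct sum of $n$ copies of it. The operator $V^*kV$ commutes with the right action of $B$, so it is a matrix over $B$. Since $kV=V(V^*kV)$, the space $kV(B^{nd})$ is contained in $R^n$. This space is dense in the range of $k$ and is annihilated by $A$. Thus $k\leq p_A$.
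\end{proof}

\begin{proof}[Proof of Theorems A and B ((i)$\implies$(ii))]
Let $A$ be an $m\times n$ matrix over $R$. By Lemma \ref{criterion}, it suffices to show that
\begin{equation}\label{goal}
\tau(\hat p_A)+\tau(\hat r_A)\geq n .
\end{equation}

In the case of Theorem A, choose a finite set $S\subseteq\Gamma$ containing $1$ such that the entries of $A$ lie in the span of $BS$. For a positive element $h\in\cD_0$, put $h':=\max_{s\in S}shs^*$. If $h$ is a projection, then Lemma \ref{diagonal} shows that Lemma \ref{count} applies with $f=h$ and $f'=h'$. For a general $h$, apply this to the projections $1_{(t,\infty)}(h)$ and integrate over $t>0$. The result is
$$\Tr(\hat p_Ah)+\Tr(\hat r_Ah')\geq n\Tr h .$$
Now let $h$ run through the net of Lemma \ref{means}(iii). Since $\|h'-h\|_1\leq\sum_{s\in S}\|shs^*-h\|_1$, we obtain (\ref{goal}) in the limit.

In the case of Theorem B, choose a finite bimodule $\cH$ containing the entries of $A$. Given $\epsilon>0$, take $\cK$ as in the F\o lner condition, and apply Lemma \ref{count} to the projections onto $\cK$ and $\cH\cK$. By Lemma \ref{finite}(i), this gives $\tau(\hat p_A)+(1+\epsilon)\tau(\hat r_A)\geq n$, and (\ref{goal}) follows.
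\end{proof}

The next step is the deduction made for group rings in \cite{KL}.

\begin{proof}[Proof of Theorems A and B ((ii)$\implies$(iii))]
Let $z$ be as in Theorem A(iii), or put $z:=1$ in the case of Theorem B. Then $z$ is central in $M$. Suppose that an $m\times n$ matrix $A$ over $zR$ is injective on $(zR)^n$. Its kernel in $R^n$ is $((1-z)R)^n$, so $\tau(\hat p_A)=n\tau(1-z)$. Also, $\tau(\hat r_A)\leq m\tau(z)$. Hence the right side of (\ref{tor}) is at least $(n-m)\tau(z)$, and dimension flatness forces $n\leq m$.
\end{proof}

\section{Proofs of Theorem A ((iii)$\implies$(i)) and Corollary A}

In this section, $(M,B,\Gamma)$ is a graded triple, and $Z_0$ denotes the algebra of $\Gamma$-invariant elements of $Z$. The {\it support} $s(x)$ of $x\in R$ is the least projection in $\cD$ that fixes the vector $x\in L^2(M)$. It has finite trace, because it lies below the supremum of finitely many $f_u$. For $x,y\in R$, $\alpha,\beta\in\C$ and $u\in\Gamma$, we have
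$$s(\alpha x+\beta y)\leq s(x)\vee s(y),\qquad s(ux)=us(x)u^*.$$

The following proposition takes the place of Bartholdi's construction \cite{bartholdi}. Its proof is modeled on the distance bound for expander codes \cite{SS}, with Reed--Solomon codes as the local codes.

\begin{proposition}\label{hankel}
Let $z\in Z_0$ be a nonzero projection such that $zR$ satisfies {\rm SRC}. For any $u_1,\dots,u_d\in\Gamma$ with $d\geq2$, repetitions being allowed, the operator
$$\eta\mapsto\frac1d\sum_{j=1}^du_j\eta u_j^*$$
has norm at least $1/2$ on $L^2(z\cD,\Tr)$.
\end{proposition}

\begin{proof}
Put $m:=\lfloor d/2\rfloor$, and consider the $m\times(m+1)$ matrix with entries
$$A_{ik}:=z\sum_{j=1}^dj^{\,i+k}u_j\qquad(0\leq i<m,\ \ 0\leq k\leq m).$$
By SRC, it annihilates a nonzero vector $(x_0,\dots,x_m)$ over $zR$. Set $y_j:=\sum_kj^kx_k$ for $1\leq j\leq d$. Then
\begin{equation}\label{checks}
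\sum_{j=1}^dj^{\,i}u_jy_j=0\qquad(0\leq i<m).
\end{equation}
Let $f:=\bigvee_ks(x_k)$ and $g:=\bigvee_js(u_jy_j)$. These are projections of finite trace in $z\cD$. Since $\cD$ is abelian, we may regard all the projections involved as subsets of a measure space.

Vandermonde matrices are invertible, so any $m+1$ of the $y_j$ span the same complex vector space as the $x_k$. Hence almost every point of $f$ lies outside at most $m$ of the sets $s(y_j)$. That is,
$$\sum_js(y_j)\geq(d-m)f .$$
In particular, $g\neq0$. By (\ref{checks}), any $m$ of the elements $u_jy_j$ are linear combinations of the other $d-m$. So a point that lies in at most $m$ of their supports lies in none, and
$$\sum_js(u_jy_j)\geq(m+1)g .$$

The projection $s(u_jy_j)=u_js(y_j)u_j^*$ has the same trace as $s(y_j)$, and it lies below both $g$ and $u_jfu_j^*$. As $d-m$ and $m+1$ are both at least $d/2$, we conclude that
$$\sum_j\Tr(g\,u_jfu_j^*)\geq\sum_j\Tr s(y_j)\geq\frac d2\max(\Tr f,\Tr g)\geq\frac d2\|f\|_2\|g\|_2 .$$
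This gives the required bound on the norm.
\end{proof}

Proposition \ref{hankel} will produce invariant states on $\cD$, but nothing so far prevents them from being singular on $Z$. We deal with this by Dixmier's averaging argument, which is where (G2) is used. Related passages from norm estimates to amenability appear in \cite{haagerup} and, for ergodic equivalence relations, in \cite{BHI}.

\begin{lemma}\label{dixmier}
A $\Gamma$-invariant state on $Z$ that agrees with $\tau$ on $Z_0$ agrees with $\tau$ on $Z$.
\end{lemma}

\begin{proof}
Let $a\in Z$ be self-adjoint. It suffices to show that the convex hull of its $\Gamma$-conjugates contains elements arbitrarily close in norm to $Z_0$.

Suppose that $w\in Z_0$ is a projection on which $a$ takes values in $[\alpha,\beta]$. Let $p$ be the part of $w$ on which $a\leq(\alpha+\beta)/2$, and put $q:=w-p$. Choose a maximal family of pairs $(p_i,u_i)$ such that $u_i\in\Gamma$, the $p_i\leq p$ are orthogonal nonzero projections in $Z$, and the $q_i:=u_ip_iu_i^*$ are orthogonal and lie below $q$. Write $p':=p-\sum p_i$ and $q':=q-\sum q_i$. By maximality, the projection $w_1:=\bigvee_{u\in\Gamma}uq'u^*\in Z_0$ is orthogonal to $p'$.

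By (G2), the unitary
$$u:=\sum u_ip_i+\sum u_i^*q_i+\Big(1-\sum(p_i+q_i)\Big)$$
belongs to $\Gamma$. It interchanges $p_i$ and $q_i$ for each $i$. Consequently, $(a+uau^*)/2$ takes values in $[(3\alpha+\beta)/4,\beta]$ on $w_1$, takes values in $[\alpha,(\alpha+3\beta)/4]$ on $w-w_1$, and equals $a$ on $1-w$. Both intervals have length $\frac34(\beta-\alpha)$.

Starting with $w=1$ and repeating this step on each new piece, we obtain a convex combination of conjugates of $a$ whose oscillation is as small as we wish on every member of a finite partition of $1$ in $Z_0$.
\end{proof}

\begin{proof}[Proof of Theorem A ((iii)$\implies$(i))]
Let $\Sigma$ be the weak$^*$ compact convex set of $\Gamma$-invariant states on $\cD$. We claim that, for every nonzero projection $z\in Z_0$, there is a $\psi\in\Sigma$ with $\psi(z)=1$.

Given a nonempty finite symmetric set $S\subseteq\Gamma$, consider the positive contraction
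$$T\eta:=\frac12\Big(\eta+\frac1{|S|}\sum_{u\in S}u\eta u^*\Big)$$
on $L^2(z\cD,\Tr)$. Each power $T^k$ has the form treated in Proposition \ref{hankel}. Thus $\|T\|^k=\|T^k\|\geq1/2$ for all $k$, and $\|T\|=1$. It follows that there are unit vectors $\eta$ for which $\|u\eta u^*-\eta\|_2$ is arbitrarily small for all $u\in S$. The state $\Tr(\,\cdot\,|\eta|^2)$ takes the value $1$ at $z$, and
$$\big\|u|\eta|^2u^*-|\eta|^2\big\|_1\leq2\|u\eta u^*-\eta\|_2 .$$
A cluster point of these states, as $S$ grows and the error shrinks, proves the claim.

Applying the claim to spectral projections, we see that $\sup_{\psi\in\Sigma}\psi(a)$ is the maximum of the spectrum of $a$ for every self-adjoint $a\in Z_0$. By the Hahn--Banach theorem, every state on $Z_0$ is therefore the restriction of a member of $\Sigma$. Choose $\psi\in\Sigma$ agreeing with $\tau$ on $Z_0$. Then $\psi$ agrees with $\tau$ on $Z$ by Lemma \ref{dixmier}, and Lemma \ref{means} completes the proof.
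\end{proof}

\begin{proof}[Proof of Corollary A]
For (i), let $X$ be the unit space of $\cG$. Take $M:=L\cG$ and $B:=L^\infty(X)$, and let $\Gamma$ consist of the unitaries $u_\theta$ attached to the global Borel bisections $\theta$ of $\cG$. Condition (G1) holds with $z_{u_\theta}$ the indicator function of $\theta\cap X$, and (G2) says that bisections can be glued.

The groupoid ring is spanned over $B$ by the partial bisections \cite[Lemma 3.3]{sauer}. Since the invariant measure is finite, each of these extends to a global bisection, up to a null set. Hence $R=\C\cG$. Furthermore, $\cD=L^\infty(\cG)$, with $L^\infty(X)$ embedded through the range map.

Amenability of $\cG$ means that there is a $\Gamma$-equivariant conditional expectation $\Phi:L^\infty(\cG)\to L^\infty(X)$ (see \cite{AR}). Such maps correspond to the states $\psi$ of Lemma \ref{means}(ii) through the formula $\tau(\Phi(f)a)=\psi(fa)$ for $f\in\cD$ and $a\in B$. Thus (i) follows from Theorem A.

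For (ii), let $\Gamma$ be the whole normalizer of $B$, which plainly satisfies (G2). If $u\in\Gamma$ and $b\in B$, then $E(u)b=(ubu^*)E(u)$. So $z_u:=u^*E(u)$ belongs to $B'\cap M=Z$. Moreover,
$$z_u=E(z_u)=E(u)^*E(u)=z_u^*z_u,$$
which shows that $z_u$ is a projection. Thus (G1) holds. Since $B$ is abelian, amenability relative to $B$ is the same as injectivity \cite{OP}, and Theorem A applies.
\end{proof}

\begin{example}
The verification of (G1) just given works whenever the normalizer generates $M$ and $B'\cap M\subseteq B$. Theorem A therefore covers every such inclusion. On the other hand, (G1) cannot be dropped. If $B=\C$ and $\Gamma$ is the unitary group of a noninjective ${\rm II}_1$ factor $M$, then $R=M$, so statement (ii) of the theorem holds and statement (i) fails.
\end{example}

\section{Proofs of Theorem B ((iv)$\implies$(i)) and Corollary B}

We now assume the hypotheses of Theorem B. The word {\it submodule} will mean a closed right $B$-submodule of some $L^2(M)^n$. Our first lemma supplies elements of generic rank. Its second part is the analogue for von Neumann dimension of an observation of H. Flanders \cite{flanders}.

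\begin{lemma}\label{generic}
Let $\cW\subseteq L^2(M)^n$ be a submodule of finite dimension, and let $X$ be a norm-closed linear space of $m\times n$ matrices over $M$. For $x\in X$, put $\rk x:=\dim\overline{x\cW}$.
\begin{enumerate}[{\rm(i)}]
\item The function $\rk$ attains its supremum on a dense $G_\delta$ subset of $X$.
\item If it attains its supremum at $x$, then $y(\cW\cap\ker x)\subseteq\overline{x\cW}$ for all $y\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the projection onto $\cW$. For a matrix $c$ over $\tM$ with $c=cw$, the dimension of the closure of the range of $c$ is
$$\sup_{\delta>0}\Tr\big(c^*c(\delta+c^*c)^{-1}\big).$$
As $\Tr w<\infty$, this quantity is lower semicontinuous for the norm.

We claim that, for $x,y\in X$, we have $\rk(x+ty)\geq\rk y$ for all but countably many $t\in\C$. Let $yw=vh$ be the polar decomposition, and put $q:=v^*v\leq w$, so that $\Tr q=\rk y$. Then $v^*(x+ty)q=a+th$, where $a:=v^*xq$. Both $a$ and $h$ lie in the finite von Neumann algebra $qM_n(\tM)q$, and $h$ is invertible in its algebra $\mathcal U$ of affiliated operators.

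Let $k_t\leq q$ be the kernel projection of $a+th$. Then $k_t\mathcal U$ is the right annihilator of $h^{-1}a+t$ in $\mathcal U$. Being eigenspaces for distinct eigenvalues, these right ideals are independent, so $\sum_t\Tr k_t\leq\Tr q$. Thus $k_t=0$ for all but countably many $t$, which proves the claim.

It follows that $\{x\in X:\rk x>\rho\}$ is open and dense whenever $\rho$ is less than the supremum. Baire's theorem now gives (i).

For (ii), let $l$ be the projection onto $\overline{x\cW}$. For $t\neq0$, the operator
$$\big(l+t^{-1}(1-l)\big)(x+ty)w=\big(x+tly+(1-l)y\big)w$$
has rank $\rk(x+ty)\leq\rk x$. Letting $t\to0$, we find that $(x+(1-l)y)w$ has rank at most $\rk x$. Its two summands have orthogonal ranges, so its kernel in $\cW$ is $\cW\cap\ker x\cap\ker((1-l)y)$. By a comparison of dimensions, this must be the whole of $\cW\cap\ker x$.
\end{proof}

The next lemma shows that generic matrices over an expanding space of operators have small kernels. For spaces of finite matrices, statements of this kind belong to the theory of noncommutative rank \cite{FR,DM}. We give a direct proof that works for real-valued dimensions. If $V\subseteq M$ and $\cF\subseteq L^2(M)$, then $V\cF$ denotes the closed span of the products.

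\begin{lemma}\label{recursion}
Let $\cL\subseteq L^2(M)$ be a submodule of finite dimension, and let $V$ be a norm-closed subspace of $M$. Suppose that $\dim V\cF\geq8\dim\cF$ for every submodule $\cF\subseteq\cL$. Then, for every $N\geq1$, there is an $N\times2N$ matrix over $V$ whose kernel in $\cL^{2N}$ has dimension at most $8\dim\cL$.
\end{lemma}

\begin{proof}
For $m\geq0$ and $n\geq1$, let $\kappa(m,n)$ be the least dimension of the kernel in $\cL^n$ of an $m\times n$ matrix over $V$. The minimum exists by Lemma \ref{generic}(i), and $\kappa(0,n)=n\dim\cL$. Put $\kappa(m,n):=0$ for $n\leq0$. We will prove that
\begin{equation}\label{step}
\kappa(m+1,n)\leq\tfrac12\kappa(m,n)+\tfrac12\kappa(m,n-8).
\end{equation}

We may assume that $n\geq1$. Put $h:=\min(n,8)$. Apply Lemma \ref{generic}(i) to both $\cL^n$ and $\cL^{n-h}\oplus0$. This gives an $m\times n$ matrix $A$ over $V$ whose kernel $\mathcal Z$ in $\cL^n$ has dimension $\kappa(m,n)$, and whose kernel in $\cL^{n-h}\oplus0$ has dimension $\kappa(m,n-8)$. Let $\cW\subseteq\cL^h$ be the closure of the projection of $\mathcal Z$ to the last $h$ coordinates. Then
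$$\dim\cW=\kappa(m,n)-\kappa(m,n-8).$$

Choose a row $x\in V^h$ whose rank $\rho$ on $\cW$ is maximal, and put $\cW_0:=\cW\cap\ker x$. Let $\cF\subseteq\cL$ be the closed span of all the coordinates of the vectors in $\cW_0$, so that $\cW_0\subseteq\cF^h$. Applying Lemma \ref{generic}(ii) to rows with a single nonzero entry, we obtain $V\cF\subseteq\overline{x\cW}$. Therefore
$$\dim\cW-\rho=\dim\cW_0\leq8\dim\cF\leq\dim V\cF\leq\rho ,$$
and so $\rho\geq\frac12\dim\cW$. Appending the row $(0,x)$ to $A$ reduces the dimension of the kernel by exactly $\rho$. This proves (\ref{step}).

Let $Y$ be a binomial random variable with parameters $N$ and $1/2$. Iterating (\ref{step}), we find
$$\kappa(N,2N)\leq\mathbb E\,\kappa(0,2N-8Y)\leq2N\dim\cL\cdot\mathbb P(Y<N/4).$$
Chebyshev's inequality bounds the probability by $4/N$, which completes the proof.
\end{proof}

The bound in Lemma \ref{recursion} does not grow with $N$. Since $B$ contains matrix algebras of every size, we can use this to remove the kernel altogether.

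\begin{proof}[Proof of Theorem B ((iv)$\implies$(i))]
Suppose that the F\o lner condition fails. Then there are a finite bimodule $\cH$ and an $\epsilon>0$ such that $\dim\cH\cK\geq(1+\epsilon)\dim\cK$ for every finite bimodule $\cK$. Replacing $\cH$ by a sufficiently high power, we may assume that
\begin{equation}\label{expand}
\dim\cH\cK\geq8\dim\cK\quad\text{for every finite bimodule }\cK .
\end{equation}
Note that $\cH^\circ=\cH\cap M$ is closed in the operator norm.

Fix a finite bimodule $\cK$. For $a,b\in\cH^\circ$, consider the map
$$\Theta_{a,b}:\cK^2\to L^2(M),\qquad(\xi,\eta)\mapsto a\xi+b\eta .$$
By Lemma \ref{generic}(i), the dimension of its kernel takes its least value $\delta$ on a dense $G_\delta$ set of pairs $(a,b)$. We show that $\delta=0$.

Let $N\geq1$, and choose $N\times N$ matrix units $w_{ij}$ in $B$ with $\sum w_{ii}=1$. Put
$$q:=w_{11},\qquad V:=q\cH^\circ q,\qquad\cL:=q\cK .$$
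For every finite bimodule $\cK'$, we have $\dim q\cK'=\frac1N\dim\cK'$.

We check the hypothesis of Lemma \ref{recursion}. Let $\cF\subseteq\cL$ be a submodule, and let $\cK'\subseteq\cK$ be the closed span of $B\cF$, which is a finite bimodule. Then $\cF\subseteq q\cK'$. Also, $V\cF=q(\cH\cK')$, because $q$ fixes $\cF$ pointwise and $\cH^\circ B=\cH^\circ$. By (\ref{expand}),
$$\dim V\cF=\frac1N\dim\cH\cK'\geq\frac8N\dim\cK'\geq8\dim\cF .$$

The maps $a\mapsto(w_{1i}aw_{j1})_{i,j}$ and $\xi\mapsto(w_{1j}\xi)_j$ identify $\cH^\circ$ with the $N\times N$ matrices over $V$, and $\cK$ with $\cL^N$. Under these identifications, the maps $\Theta_{a,b}$ are exactly the $N\times2N$ matrices over $V$ acting on $\cL^{2N}$. Lemma \ref{recursion} therefore gives
$$\delta\leq8\dim\cL=\frac8N\dim\cK .$$
Since $N$ was arbitrary, $\delta=0$.

Now apply this to each of the bimodules $\cK_j$ of Lemma \ref{finite}(iii). By Baire's theorem, there is a single pair $a,b\in\cH^\circ$ for which $\Theta_{a,b}$ is injective on every $\cK_j^2$. Since $R=\bigcup_j\cK_j^\circ$, the map $(x,y)\mapsto ax+by$ is a right $R$-module embedding $R^2\to R$. Thus (iv) fails.
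\end{proof}

As (iii) trivially implies (iv), the proof of Theorem B is complete.

\begin{proof}[Proof of Corollary B]
For (i), let $M$ be the symmetric enveloping algebra and $B:=P\,\overline\otimes\,P^{\rm op}$. Let $I$ be the set of classes of irreducible $P$-bimodules generated by the subfactor, with dimension function $d$. We use the following description from \cite{popa} (see also \cite{PSV}). The inclusion $B\subseteq M$ is irreducible and quasi-regular. The space $L^2(M)$ is the direct sum of pairwise nonisomorphic irreducible bimodules $\cK_\alpha$, for $\alpha\in I$, with $\dim\cK_\alpha=d(\alpha)^2$. Moreover, $\cK_\alpha\cK_\beta$ is the sum of those $\cK_\gamma$ for which $\gamma$ occurs in $\alpha\otimes_P\beta$.

Finite bimodules thus correspond to finite subsets of $I$. The F\o lner condition says that, for every finite $S\subseteq I$ and every $\epsilon>0$, there is a finite $F\subseteq I$ with
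$$\sum_{\gamma\in SF}d(\gamma)^2<(1+\epsilon)\sum_{\gamma\in F}d(\gamma)^2 .$$
Here $SF$ is the set of constituents of the products $\alpha\otimes_P\beta$ with $\alpha\in S$ and $\beta\in F$. This is Popa's F\o lner condition, which is equivalent to amenability of the standard invariant \cite{popa}; see also \cite{kyed} for its formulation in terms of fusion algebras. Hence (i) follows from Theorem B.

For (ii), put $B:=P\rtimes\Lambda$ and $M:=P\rtimes G$. Outerness makes the inclusion irreducible, and commensuration makes it quasi-regular. The summands of $L^2(M)=\bigoplus_{g\in G}u_gL^2(P)$ are pairwise nonisomorphic irreducible $P$-bimodules. Hence the finite bimodules correspond to the finite $\Lambda$-invariant sets $F\subseteq G/\Lambda$, the right dimension being $|F|$. The F\o lner condition asks, for each finite $S\subseteq G$, for nonempty such sets with $|\Lambda SF\setminus F|/|F|$ arbitrarily small. This clearly yields an invariant mean.

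Conversely, an invariant mean provides a net of probability vectors $\xi_i\in\ell^1(G/\Lambda)$ with $\|g\xi_i-\xi_i\|_1\to0$ for all $g\in G$. For a subgroup $\Delta$ of finite index in $\Lambda$, let $E_\Delta$ be the contraction that averages over the $\Delta$-orbits, all of which are finite. The operator $E_\Lambda$ is the average of the operators $E_\Delta t$, where $t$ runs through representatives of $\Delta\backslash\Lambda$. Therefore $\|E_\Lambda\xi_i-E_\Delta\xi_i\|_1\to0$.

Given $g\in G$, take $\Delta:=\Lambda\cap g\Lambda g^{-1}$. Since $gE_{g^{-1}\Delta g}=E_\Delta g$, it follows that $\|gE_\Lambda\xi_i-E_\Lambda\xi_i\|_1\to0$. Passing to level sets, we obtain nonempty finite $\Lambda$-invariant sets $F$ with $|gF\setminus F|/|F|$ arbitrarily small for all $g\in S$. Finally, $gF$ is $\Delta$-invariant, so $\Lambda gF\setminus F$ is a union of $[\Lambda:\Delta]$ translates of $gF\setminus F$. Thus the F\o lner condition holds, and (ii) follows from Theorem B.
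\end{proof}

\begin{thebibliography}{19}

\bibitem[{\bf 1}]{AK}{\sc V. Alekseev} and {\sc D. Kyed.} Amenability and vanishing of $L^2$-Betti numbers: an operator algebraic approach. {\it J. Funct. Anal.} {\bf 263} (2012), 1103--1128.

\bibitem[{\bf 2}]{AR}{\sc C. Anantharaman-Delaroche} and {\sc J. Renault.} {\it Amenable Groupoids}, Monogr. Enseign. Math. {\bf 36} (Geneva, 2000).

\bibitem[{\bf 3}]{bartholdi}{\sc L. Bartholdi} (with an appendix by {\sc D. Kielak}). Amenability of groups is characterized by Myhill's theorem. {\it J. Eur. Math. Soc.} {\bf 21} (2019), 3191--3197.

\bibitem[{\bf 4}]{BHI}{\sc L. Bowen, D. Hoff} and {\sc A. Ioana.} Von Neumann's problem and extensions of non-amenable equivalence relations. {\it Groups Geom. Dyn.} {\bf 12} (2018), 399--448.

\bibitem[{\bf 5}]{DM}{\sc H. Derksen} and {\sc V. Makam.} On non-commutative rank and tensor rank. {\it Linear Multilinear Algebra} {\bf 66} (2018), 1069--1084.

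\bibitem[{\bf 6}]{flanders}{\sc H. Flanders.} On spaces of linear transformations with bounded rank. {\it J. London Math. Soc.} {\bf 37} (1962), 10--16.

\bibitem[{\bf 7}]{FR}{\sc M. Fortin} and {\sc C. Reutenauer.} Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank. {\it S\'em. Lothar. Combin.} {\bf 52} (2004), Art. B52f.

\bibitem[{\bf 8}]{furman}{\sc A. Furman.} Orbit equivalence rigidity. {\it Ann. of Math.} {\bf 150} (1999), 1083--1108.

\bibitem[{\bf 9}]{GL}{\sc D. Gaboriau} and {\sc R. Lyons.} A measurable-group-theoretic solution to von Neumann's problem. {\it Invent. Math.} {\bf 177} (2009), 533--540.

\bibitem[{\bf 10}]{haagerup}{\sc U. Haagerup.} Injectivity and decomposition of completely bounded maps. In Lecture Notes in Math. {\bf 1132} (Springer, 1985), 170--222.

\bibitem[{\bf 11}]{KL}{\sc P. Kropholler} and {\sc K. Lorensen.} Group-graded rings satisfying the strong rank condition. arXiv:1901.10001 (2019).

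\bibitem[{\bf 12}]{kyed}{\sc D. Kyed.} $L^2$-Betti numbers of coamenable quantum groups. {\it M\"unster J. Math.} {\bf 1} (2008), 143--179.

\bibitem[{\bf 13}]{KP}{\sc D. Kyed} and {\sc H. D. Petersen.} A groupoid approach to L\"uck's amenability conjecture. {\it Osaka J. Math.} {\bf 51} (2014). Available at arXiv:1205.1930.

\bibitem[{\bf 14}]{lueck}{\sc W. L\"uck.} {\it $L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory} (Springer, 2002).

\bibitem[{\bf 15}]{OP}{\sc N. Ozawa} and {\sc S. Popa.} On a class of ${\rm II}_1$ factors with at most one Cartan subalgebra. {\it Ann. of Math.} {\bf 172} (2010), 713--749.

\bibitem[{\bf 16}]{popa}{\sc S. Popa.} Some properties of the symmetric enveloping algebra of a subfactor, with applications to amenability and property T. {\it Doc. Math.} {\bf 4} (1999), 665--744.

\bibitem[{\bf 17}]{PSV}{\sc S. Popa, D. Shlyakhtenko} and {\sc S. Vaes.} Cohomology and $L^2$-Betti numbers for subfactors and quasi-regular inclusions. {\it Int. Math. Res. Not.} (2018), 2241--2331.

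\bibitem[{\bf 18}]{sauer}{\sc R. Sauer.} $L^2$-Betti numbers of discrete measured groupoids. {\it Internat. J. Algebra Comput.} {\bf 15} (2005), 1169--1188.

\bibitem[{\bf 19}]{SS}{\sc M. Sipser} and {\sc D. A. Spielman.} Expander codes. {\it IEEE Trans. Inform. Theory} {\bf 42} (1996), 1710--1722.

\end{thebibliography}
\end{document}
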